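\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\prank}{prank}

\begin{document}
\title{Sharp Structure Theorems for Cubic and Quartic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the structure theorems of Haramaty and Shpilka, and determine their leading constants, over every prime field $\F_p$. Let $b\ge1$.
\begin{enumerate}
\item A quartic of bias at least $p^{-b}$ can be written as $c+\sum_{i\le t}q_iq_i'+\sum_{j\le u}\ell_jg_j$, with $q_i,q_i'$ quadratic, $\ell_j$ linear, $g_j$ cubic, $t\le\lceil b\rceil+1$ and $u=O(b)$. The bound on $t$ is optimal up to an additive constant, and the bound on $u$ has the optimal order.
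\item A quartic of $U^4$ norm at least $p^{-b}$ has such a form, up to a cubic, with $t\le\frac83b+2$. The constant $\frac83$ is optimal. Over $\F_2$ one further term, modelled on the symmetric polynomial $S_4$, is needed.
\item A polynomial of degree $d\ge4$ and $U^d$ norm at least $p^{-b}$ drops in degree on every coset of a subspace whose dimension has order $(n/b)^{1/(\lfloor d/2\rfloor-1)}+n^{1/(d-1)}$. This is tight for all $n$, $b$ and $p$.
\end{enumerate}
The sharp constants come from an entropy argument, which finds a large subspace of low rank forms in any space containing many low rank bilinear forms.
\end{abstract}

\section{Introduction}

How many products of lower degree polynomials are needed to write a polynomial whose values are not equidistributed? Throughout, $\F=\F_p$ is a prime field, $\omega=e^{2\pi i/p}$, logarithms are to base $p$, and $b\ge1$. Implied constants never depend on $p$ or on the number of variables.

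\begin{definition}
For $f:\F^n\to\F$ put $\Delta_hf(x)=f(x+h)-f(x)$. The bias and the Gowers norms of $f$ are
\[
\bias(f)=\big|\E_x\,\omega^{f(x)}\big|,\qquad
\|f\|_{U^d}=\big|\E_{x,h_1,\dots,h_d}\,\omega^{\Delta_{h_1}\cdots\Delta_{h_d}f(x)}\big|^{1/2^d}.
\]
\end{definition}

For quadratics the answer follows from Dickson's classification \cite{LN}. A quadratic of bias at least $p^{-b}$ is a polynomial in at most $2b$ linear functions, and hence a sum of $b+O(1)$ products.

Green and Tao \cite{GT} and Kaufman and Lovett \cite{KL} showed that a biased polynomial of any degree is a function of boundedly many polynomials of lower degree. Haramaty and Shpilka \cite{HS} found quantitative analogs of Dickson's theorem in degrees three and four. They wrote a cubic of bias $\delta$ as $\sum_{i\le c_1}\ell_iq_i+g(\ell'_1,\dots,\ell'_{c_2})$ with $c_1=O(\log(1/\delta))$ and $c_2=O(\log^4(1/\delta))$. They wrote a quartic of bias $\delta$ as a sum of $\mathrm{poly}(p/\delta)$ terms of two kinds: products of two quadratics, and products of a linear function and a cubic. We call the latter \emph{slices}.

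A large $U^4$ norm does not force this structure, as the elementary symmetric polynomial $S_4$ over $\F_2$ shows \cite{GT,LMS}. For quartics of $U^4$ norm $\delta$, the paper \cite{HS} instead partitions a large subspace into affine subspaces of dimension $n/\exp(O(\log^2(1/\delta)))$ on which the degree drops. It ends by asking what remains of this in higher degrees.

Later progress came through multilinear forms. Janzer \cite{Jan} and Mili\'cevi\'c \cite{Mil19} bounded partition rank by a polynomial in analytic rank. Linear bounds for trilinear forms were proved in \cite{AKZ,CM}, and a quasi-linear bound for all orders in \cite{MZ}. Recently Chen and Ye \cite{CY} proved the linear bound in general. For $p\ge5$, polarization turns their theorem into a decomposition of a biased quartic into $O(b)$ products and a cubic. The constant is unspecified, and polarization is unavailable for $p=2,3$.

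As for subspaces, Cohen and Tal \cite{CT} showed that every polynomial of degree $d$ is constant on an affine subspace of dimension $\Omega(n^{1/(d-1)})$. For polynomials of bias $\delta$ and degree $d<p+4$, Hatami \cite{Hat} improved this to $\Omega_{d,\delta}(n^{1/(\lfloor d/2\rfloor-1)})$, with an unspecified dependence on $\delta$.

\subsection{Our results}

We show that Dickson's constant persists in degrees three and four. The letters $\ell,q,g$ in the next three theorems denote polynomials of degree at most $1,2,3$ respectively.

\begin{introthm}[biased cubics]\label{t:cubic}
If $\deg f\le3$ and $\bias(f)\ge p^{-b}$, then
$f=\sum_{i=1}^{c_1}\ell_iq_i+g(\ell'_1,\dots,\ell'_{c_2})$
with $c_1\le\lceil b\rceil$ and $c_2=O(b^2)$.
\end{introthm}

Our main result concerns quartics.

\begin{introthm}[biased quartics]\label{t:bias}
Let $\deg f\le4$ and $\bias(f)\ge p^{-b}$. On some affine subspace of codimension $O(b)$, $f$ is a quadratic polynomial in at most $\lceil2b\rceil$ quadratics. Moreover,
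\[
f=c+\sum_{i=1}^{t}q_iq_i'+\sum_{j=1}^{u}\ell_jg_j,\qquad t\le\lceil b\rceil+1,\quad u=O(b),
\]
where $c\in\F$ and $q_1,\dots,q_t,\ell_1,\dots,\ell_u$ have a common zero.
\end{introthm}

The difficulty is to have both bounds at once. For $p\ge5$ one can get $t=b+O(1)$ from \cite{CY} by regularizing the quadratics as in \cite[Lemma 3.8]{HS}, but that argument spends on the order of $b^2$ slices.

For the $U^4$ norm we need one more kind of term. Let $q=\mu_1+\dots+\mu_N$ be a sum of distinct monomials $x_ix_j$, $i<j$, over $\F_2$. Its \emph{carry} is $q^{[2]}=\sum_{k<l}\mu_k\mu_l$. For example, $S_4$ differs from the carry of $S_2$ by a cubic. Put $\eps=1$ if $p=2$. For odd $p$ put $\eps=0$, so that the term $\eps q^{[2]}$ is absent.

\begin{introthm}[quartics with high $U^4$ norm]\label{t:gowers}
If $\deg f\le4$ and $\|f\|_{U^4}\ge p^{-b}$, then
\begin{equation}\label{e:form}
f=\sum_{i=1}^{t}q_iq_i'+\sum_{j=1}^{u}\ell_jg_j+\eps q_0^{[2]}+g_0
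\end{equation}
with $t+\eps\le\frac83b+2$ and $u=O(b)$.
\end{introthm}

A qualitative description of $\Delta_{h_1}\cdots\Delta_{h_4}f$ by products and symmetric squares is due to Tao and Ziegler \cite{TZ}. The next theorem shows that our constants $1$ and $\frac83$ cannot be lowered, even at the price of arbitrarily many terms of the other kind. It also shows that $u=O(b)$ is the right order.

\begin{introthm}[tightness]\label{t:tight}
For every $p$ and all integers $s,R\ge1$ there are polynomials of each of the following kinds, all of bias at least $p^{-s}$.
\begin{enumerate}
\item A cubic with no representation as in Theorem~\ref{t:cubic} having $c_1<s$ and $c_2\le R$.
\item A quartic of $U^4$ norm at least $p^{-3s/8}$ with no representation \eqref{e:form} having $t<s$ and $u\le R$.
\item A quartic with no representation \eqref{e:form} having $u<s$ and $t\le R$.
\end{enumerate}
\end{introthm}

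These counts determine the dimension in the subspace theorem of \cite{HS} to within a factor that tends to $2$, as first $n$ and then $b$ grow.

\begin{introthm}[quartics on subspaces]\label{t:sub4}
Let $f:\F^n\to\F$ have degree at most four.
\begin{enumerate}
\item If $\bias(f)\ge p^{-b}$, then $f$ is constant on an affine subspace of dimension at least $\frac n{b+3}-O(1)$.
\item If $\|f\|_{U^4}\ge p^{-b}$, then $f$ has degree at most three on every coset of a subspace of dimension at least $\frac{3n}{8b+9}-O(1)$.
\end{enumerate}
Conversely, for every integer $s\ge1$, some $f$ with $\bias(f)\ge p^{-s}$ and $\|f\|_{U^4}\ge p^{-3s/8}$ has degree four on every affine subspace of dimension above $2n/s+O(s)$.
\end{introthm}

Finally, we find the order of the best subspace theorem in every degree.

\begin{introthm}[all degrees]\label{t:subd}
For each $d\ge4$ there are $c,C>0$ with the following property. Let $b\ge1$ be an integer, $m=\lfloor d/2\rfloor$ and $K=(n/b)^{1/(m-1)}+n^{1/(d-1)}$. Let $f:\F^n\to\F$ have degree at most $d$.
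\begin{enumerate}
\item If $\|f\|_{U^d}\ge p^{-b}$, then $f$ has degree below $d$ on every coset of a subspace of dimension at least $cK-1$.
\item If $\bias(f)\ge p^{-b}$, and $p>d$ or $d=4$, then $f$ is constant on an affine subspace of dimension at least $cK-1$.
\end{enumerate}
Conversely, for every $p$, some $f$ with $\|f\|_{U^d}\ge\bias(f)\ge p^{-b}$ has degree $d$ on every affine subspace of dimension at least $CK$.
\end{introthm}

\subsection{Proof technique}

Let $f$ be a biased quartic. We first show that, on a large affine subspace, $f$ is a quadratic polynomial in $r=O(b)$ quadratics. For this we apply \cite{CY} to the fourth derivative of $f$. We prove that the resulting decomposition is essentially unique, so it inherits the symmetry of the derivative. This replaces division by $4!$.

Let $U$ be the space spanned by the bilinear forms of these quadratics. A Fourier expansion gives, roughly,
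\[
p^{-b}\le p^{-r/2}\sum_{B\in U}p^{-\rank(B)/4}.
\]
If $r>2b$, then $U$ contains many forms of low rank. Removing them one at a time may cost codimension $\Omega(r)$ for each. Our Main Lemma removes the whole excess $r-2b$ at total cost $O(r)$.

Its proof restricts to the kernel of a random linear combination of many random low rank forms. This at least halves the expected rank of each summand, and yet it reveals little information about any one of them. After a bounded number of rounds, the forms are so numerous compared with their ranks that a random vector is annihilated by a large subspace of them.

\subsection{Organization}

Section~\ref{s:pre} collects the facts we quote. Section~\ref{s:cubic} proves the Main Lemma and Theorem~\ref{t:cubic}. Theorems~\ref{t:bias}, \ref{t:gowers} and \ref{t:tight} are proved in Sections~\ref{s:bias}, \ref{s:gowers} and \ref{s:tight}. Section~\ref{s:sub} treats subspaces.

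\section{Preliminaries}\label{s:pre}

Polynomials are identified with the functions they define. The words linear, quadratic, cubic and quartic give upper bounds on the degree, and linear functions may have constant terms. A multilinear form is restricted to a subspace $W$ by restricting all its arguments.

If $\deg f\le d$, then $D^df(h_1,\dots,h_d)=\Delta_{h_1}\cdots\Delta_{h_d}f$ is a symmetric $d$-linear form. It vanishes on $W$ exactly when $f$ has degree below $d$ on one, and then on every, coset of $W$. By Cauchy--Schwarz,
\[
\bias(D^df)=\|f\|_{U^d}^{2^d}\ge\bias(f)^{2^d}.
\]
If $p>d$, then $f(x)-D^df(x,\dots,x)/d!$ has degree below $d$.

We call $D^2q$ the \emph{polar form} of the quadratic $q$. Polar forms are exactly the symmetric bilinear forms if $p$ is odd, and the alternating ones if $p=2$. We use two consequences of the classification of quadratics \cite[Chapter 6]{LN}. First,
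\begin{equation}\label{e:gauss}
\bias(q)\le p^{-\rank(D^2q)/2}.
\end{equation}
Second, a quadratic form in $k$ variables vanishes on a subspace of dimension at least $k/2-1$. We also use Chevalley's theorem: homogeneous polynomials of positive degree have a common nonzero root if the number of variables exceeds the sum of their degrees.

The \emph{partition rank} $\prank(T)$ of a multilinear form is the least number of terms in a representation of $T$ as a sum of products of two multilinear forms on complementary nonempty sets of arguments.

\begin{thm}[{Chen and Ye \cite[Theorem 1.1]{CY}}]\label{t:CY}
For $d\ge2$ there is $C_d$ such that every $d$-linear form $T$ over $\F$ satisfies
\[
\log(1/\bias(T))\le\prank(T)\le C_d\log(1/\bias(T)).
\]
\end{thm}

The first inequality is in \cite{Lov}, as is the fact that restriction to a subspace cannot decrease the bias of a multilinear form. Every product in the decomposition of a trilinear form has a linear factor. So a trilinear form of bias $p^{-O(b)}$ vanishes on a subspace of codimension $O(b)$.

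\begin{lemma}\label{l:basic}
\begin{enumerate}
\item In any partition of the domain of $f$, some part $A$ has $\bias(f|_A)\ge\bias(f)$.
\item If $|\Phi|\le1$, then $|\E\,\Phi(h_1,\dots,h_r)\omega^f|\le p^r\max_\lambda\bias(f+\sum\lambda_ih_i)$ for all $\F$-valued functions $h_i$.
\item If $\deg f\le d$ and $f$ vanishes on an affine subspace $\{\ell_1=\dots=\ell_u=0\}$ of codimension $u$, then $f=\sum\ell_jg_j$ with $\deg g_j<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the triangle inequality, and the second follows from the Fourier expansion of $\Phi$. For the third, take the $\ell_j$ as coordinates and write $f$ with individual degrees below $p$. Every monomial then contains some $\ell_j$.
\end{proof}

We call a part as in the first claim a \emph{good} part.

\section{The structure of biased cubics}\label{s:cubic}

\subsection{Spaces with many forms of low rank}

Let $U$ be a linear space of bilinear forms on a space $V$. We write $U|_W$ for the space of their restrictions to $W$. Put $\ker B=\{v:B(v,\cdot)=B(\cdot,v)=0\}$. Then $\codim\ker B\le2\rank B$, and $\rank(B|_W)\ge\rank B-2\codim W$.

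\begin{lemma}\label{l:pencil}
Any two bilinear forms $X,B$ satisfy
$\sum_{\alpha\in\F}\rank(B|_{\ker(X+\alpha B)})\le\rank B$.
\end{lemma}

\begin{proof}
Let $v\in\ker(X+\alpha B)$ and $w\in\ker(X+\beta B)$ with $\alpha\ne\beta$. Both forms vanish at $(v,w)$, so $B(v,w)=0$. Thus the pullback of $B$ to the external direct sum of the $p$ kernels is block diagonal. Its rank is at most $\rank B$.
\end{proof}

The next lemma is a variant of results in \cite{Fla} and \cite[Lemma 3.7]{HS}.

\begin{lemma}\label{l:kill}
If every form in a linear space $N$ has rank at most $R$, then $N$ vanishes on a subspace of codimension at most $8R$.
\end{lemma}

\begin{proof}
Let $\mu\le R$ be the average rank in $N$. Averaging $\rank X\le\rank Y+\rank(X-Y)$ over $Y\in N$ shows that every $X\in N$ has rank at most $2\mu$. If $X$ is uniform in $N$, so is $X+\alpha B$ for fixed $B\in N$. Lemma~\ref{l:pencil} therefore gives $\E_X\rank(B|_{\ker X})\le\frac12\rank B$.

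So some kernel, of codimension at most $4\mu$, reduces the average rank to at most $\mu/2$. We repeat this step. The average is a multiple of $1/|N|$, so it reaches zero, and the total codimension is at most $8\mu$.
\end{proof}

\begin{definition}
For $0<\theta\le1$, let $s_\theta$ be the largest real $s\ge0$ such that $U$ contains at least $p^{\theta s}$ forms of rank at most $s$. Also put
\[
Z_\theta(U)=\sum_{B\in U}p^{-\theta\rank B}.
\]
\end{definition}

Note that $s_\theta\le\dim U/\theta$, and that $s_\theta\le s_\eta$ when $\eta\le\theta$. The next proof combines an entropy count, of the kind used in correlation rounding \cite{BRS}, with dependent random choice \cite{FS}.

\begin{lemma}\label{l:entropy}
For every $\theta\in(0,1]$ there is $\eta\in(0,\theta)$ such that every $U$ has a subspace of dimension at least $\theta s_\theta/2-1$ whose forms all have rank $O_\theta(s_\eta+1)$.
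\end{lemma}

\begin{proof}
Let $L=\lceil\log_2(4/\theta)\rceil$ and $\eta=\theta/(4L)\le1/8$. We may assume that $s=s_\theta$ is positive. Put $k=\lfloor s_\eta/s\rfloor+1$, so that $s_\eta<ks\le2s_\eta$.

Choose $B_1,\dots,B_k$ uniformly among the forms in $U$ of rank at most $s$, and choose coefficients $\alpha_{li}\in\F$ uniformly, all independently. Set
\[
X_l=\sum_{i=1}^k\alpha_{li}B_i\quad(1\le l\le L),\qquad X=(X_1,\dots,X_L).
\]
Each $X_l$ has rank at most $ks$. Since $ks>s_\eta$, it takes fewer than $p^{\eta ks}$ values. By symmetry and subadditivity of the entropy $H$,
\[
kH(B_1\mid X)\ge H(B_1,\dots,B_k)-H(X)\ge k\theta s-L\eta ks.
\]
Hence $H(B_1\mid X)\ge3\theta s/4$.

Define $W_0=V$, $W_l=\ker(X_l|_{W_{l-1}})$ and $W=W_L$. The subspace $W$ is determined by $X$, and $\codim W\le4Ls_\eta$. If we condition on every choice except $\alpha_{l1}$, then $W_{l-1}$ is fixed and Lemma~\ref{l:pencil} applies on it. Thus $\E\rank(B_1|_{W_l})\le\frac12\E\rank(B_1|_{W_{l-1}})$, and so
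\[
\E\rank(B_1|_W)\le2^{-L}s\le\theta s/4.
\]
Fix a value of $X$ for which the conditional entropy of $B_1$ exceeds the conditional mean of $\rank(B_1|_W)$ by at least $\theta s/2$. Jensen's inequality gives $H(Y)-\E\phi(Y)\le\log\sum_yp^{-\phi(y)}$ for every random variable $Y$ and function $\phi$. Therefore
\begin{equation}\label{e:many}
\sum_{B\in U}p^{-\rank(B|_W)}\ge p^{\theta s/2}.
\end{equation}

Now choose $a\in W$ uniformly, and let $N_a$ be the space of $B\in U$ for which $B(a,\cdot)$ vanishes on $W$. The left side of \eqref{e:many} equals $\E|N_a|$. Put $R=16Ls_\eta+16$, and let $h_a$ count the forms in $N_a$ whose rank on $V$ exceeds $R$. For $j>R$ there are fewer than $p^{j/8}$ forms of rank $j$ in $U$, and each has rank at least $j/2$ on $W$. So
\[
\E h_a\le\sum_{j>R}p^{-3j/8}\le\tfrac14 .
\]
Some $a$ therefore has $|N_a|-2h_a\ge\frac12p^{\theta s/2}$. This $N_a$ has the required dimension. More than half of its elements have rank at most $R$, so each of its elements is a sum of two such forms.
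\end{proof}

\begin{definition}
The space $U$ is \emph{$C$-stable} if, for every subspace $W$, the forms in $U$ that vanish on $W$ make up a space of dimension at most $\codim(W)/C$.
\end{definition}

Subspaces of a $C$-stable space are $C$-stable. Lemma~\ref{l:entropy} loses a constant factor in the dimension. In a stable space we recover this factor by applying the lemma twice.

\begin{lemma}[Main Lemma]\label{l:main}
For every $\theta\in(0,1]$ there is $C=C(\theta)$ with the following property. If $U$ is $C$-stable of dimension $r$, then some subspace $W$ of codimension $O_\theta(r)$ satisfies
\[
\dim(U|_W)\le r-\lfloor2\log Z_\theta(U)\rfloor .
\]
\end{lemma}

\begin{proof}
Assume $r\ge1$ and write $z=\log Z_\theta(U)\ge0$. Let $\theta_1=\theta/2$. Let $\theta_2$ and $\theta_3$ be the values of $\eta$ that Lemma~\ref{l:entropy} gives for $\theta_1$ and $\theta_2$ respectively. Put $\sigma_i=s_{\theta_i}$.

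There are at most $p^{\theta_1\max(j,\sigma_1)}$ forms of rank $j$ in $U$. Hence $Z_\theta(U)\le p^{\theta_1\sigma_1}\sum_{j\ge0}p^{-\theta_1j}$, and $z\le\sigma_1+O_\theta(1)$. We can thus fix $z_0=z_0(\theta)\ge1$ such that $z\ge z_0$ implies $\theta_1\sigma_1/2-1\ge\theta_1z/4$.

Suppose that $z\ge z_0$. By Lemmas~\ref{l:entropy} and \ref{l:kill}, a subspace of $U$ of dimension at least $\theta_1z/4$ vanishes on a subspace of codimension $O_\theta(\sigma_2+1)$. Stability forces $\sigma_2+1\ge c_\theta Cz$, where $c_\theta>0$ does not depend on $C$. For $C$ large this gives $\theta_2\sigma_2/2-1\ge2z$. Apply the same two lemmas with $\theta_2$. They give a subspace of $U$ of dimension at least $2z$ that vanishes on a subspace of codimension $O_\theta(\sigma_3+1)=O_\theta(r)$.

Suppose instead that $z<z_0$. Let $N$ be the span of the forms in $U$ of rank at most $(r+3)/\theta$. If $\dim N\ge\lfloor2z\rfloor$, take $\lfloor2z\rfloor$ independent such forms and let $W$ be the intersection of their kernels. Otherwise $\dim N<\lfloor2z\rfloor<2z_0$. By stability, nonzero forms in $U$ have rank at least $C/2$. For $C$ large we get
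\[
Z_\theta(U)\le1+p^{2z_0-\theta C/2}+p^{-3}\le\tfrac54<\sqrt p .
\]
Then $\lfloor2z\rfloor=0$, which contradicts $\dim N<\lfloor2z\rfloor$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
The form $D^3f$ vanishes on a subspace of codimension $O(b)$. On a good coset, $f$ is a quadratic whose polar form has rank at most $2b$, by \eqref{e:gauss}. On a good coset of the kernel of that form, $f$ is linear with nonzero bias, and so it is constant.

Choose affine coordinates $(x,y)$, with $x\in\F^u$ and $u=O(b)$, in which this last coset is $\{x=0\}$. Then
\[
f=c+\sum_ix_iq_i(y)+\sum_{i,j}x_ix_j\ell_{ij}(x,y).
\]
Let $U$ be the span of the forms $D^2q_i$. Applying \eqref{e:gauss} for each fixed $x$ gives $p^{-b}\le\E_{B\in U}\,p^{-\rank(B)/2}$.

Let $C=C(1/2)$, and let $W_1$ minimize $\codim W_1+C\dim(U|_{W_1})$. Then $\codim W_1=O(b)$, and $U_1=U|_{W_1}$ is $C$-stable. Restriction does not increase ranks, so $\log Z_{1/2}(U_1)\ge\dim U_1-b$. The Main Lemma gives $W$ of codimension $O(b)$ with $\dim(U|_W)\le\lceil b\rceil$.

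Thus there are $c_1\le\lceil b\rceil$ quadratics such that, on $W$, each $q_i$ is a linear combination of them plus a linear function. By Lemma~\ref{l:basic}(3), on the whole space $q_i$ differs from this combination by a quadratic polynomial in $O(b)$ linear functions. Substitute these expressions into $f$. We obtain $c_1$ products, plus a cubic in $O(b^2)$ linear functions.
\end{proof}

\section{The structure of biased quartics}\label{s:bias}

\subsection{Restricting the fourth derivative to a good subspace}

Write $(B\otimes B')(x,y,z,w)=B(x,y)B'(z,w)$. The \emph{rank} of a $4$-linear form $P$ is the least number of such products with sum $P$. Put
\[
P^\triangle(x,y,z,w)=P(x,y,z,w)+P(x,z,y,w)+P(x,w,y,z).
\]
If $q,q'$ have polar forms $B,B'$, the product rule gives
\begin{equation}\label{e:product}
D^4(qq')=(B\otimes B'+B'\otimes B)^\triangle .
\end{equation}

The next lemma says that different pairings of the four arguments cannot cancel one another. Comparisons of this kind are made through regularization, with polynomial losses, in \cite{Mil22}. We need a linear loss.

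\begin{lemma}\label{l:unique}
Suppose that $P_1,P_2,P_3$ have rank at most $r$ and
\[
P_1(x,y,z,w)+P_2(x,z,y,w)+P_3(x,w,y,z)=0 .
\]
Then all three vanish on a subspace of codimension $O(r)$.
\end{lemma}

\begin{proof}
By relabelling the arguments it suffices to treat $P_1$. We may assume $r\ge1$. Let $U$ be the span of all the bilinear factors, and let $\rho=\dim U\le6r$. Choose $a\in V$ uniformly. Then choose $a'$ uniformly in $V_a=\{v:B(a,v)=0\ \text{for all }B\in U\}$, which has codimension at most $\rho$. Define
\[
N=\{B\in U:B(a,\cdot)=0\},\qquad N'=\{B\in U:B(a',\cdot)=0\text{ on }V_a\}.
\]
A form of rank at least $3\rho+2$ lies in each of these spaces with probability at most $p^{-\rho-2}$. By the union bound we can fix $a,a'$ so that neither space contains such a form. By Lemma~\ref{l:kill}, both vanish on a subspace $W$ of codimension $O(r)$.

Let $e(x,y)\in U^*$ be evaluation at $(x,y)$, and write $P_1=M(e(x,y),e(z,w))$ with $M$ bilinear on $U^*$. For $x=a$, $z=a'$ and $w\in V_a$, the terms $P_2$ and $P_3$ in the identity vanish. So $M$ vanishes on $e(a,V)\times e(a',V_a)$, which equals $N^\perp\times(N')^\perp$. Since $e(W,W)$ lies in both annihilators, $P_1$ vanishes on $W$.
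\end{proof}

\begin{definition}
A \emph{core} is a form $P=\sum_{i,j\le r}M_{ij}B_i\otimes B_j$, where $M$ is a symmetric matrix and the $B_i$ are polar forms.
\end{definition}

The rank of a core is at most the dimension of the span of the $B_i$. We can always rewrite it so that the $B_i$ are a basis of the span of the forms $P(\cdot,\cdot,z,w)$. Then $M$ is invertible and $r$ is the rank.

\begin{lemma}\label{l:core}
If $f$ is quartic and $\|f\|_{U^4}\ge p^{-b}$, then on a subspace of codimension $O(b)$ we have $D^4f=P^\triangle$ for a core $P$ of rank $O(b)$.
\end{lemma}

\begin{proof}
Decompose $T=D^4f$ by Theorem~\ref{t:CY}, and restrict to the kernel of all the linear factors. Now $T=\sum_\pi T_\pi$, where $\pi$ runs over the three pairings of the arguments, and $T_\pi$ is a sum of $O(b)$ products of bilinear forms paired by $\pi$.

For each permutation $\sigma$ of the arguments, symmetry of $T$ gives $\sum_\pi(T_{\sigma\pi}-\sigma T_\pi)=0$. By Lemma~\ref{l:unique}, after a further restriction of codimension $O(b)$ we have $\sigma T_\pi=T_{\sigma\pi}$ for all $\sigma$ and $\pi$.

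Let $P$ be the term that pairs $x$ with $y$. Then $T=P^\triangle$, and $P$ is invariant under swapping $x$ with $y$ and under swapping the two pairs. For odd $p$ this makes $P$ a core. For $p=2$ we also have $0=T(x,x,z,w)=P(x,x,z,w)$, so the forms $P(\cdot,\cdot,z,w)$ are alternating, as required.
\end{proof}

\begin{lemma}\label{l:integrate}
If $P$ is a core of rank $r$ on $\F^n$, then $P^\triangle=D^4\big(\sum_{i\le t}q_iq_i'+\eps q_0^{[2]}\big)$ with $t+\eps\le r/2+1$. Over $\F_2$, every carry satisfies $D^4q^{[2]}=(D^2q\otimes D^2q)^\triangle$.
\end{lemma}

\begin{proof}
For the last claim, let $\beta_k=D^2\mu_k$. By \eqref{e:product}, the two sides differ by $\sum_k(\beta_k\otimes\beta_k)^\triangle$. Each summand is an alternating $4$-linear form that depends on only two coordinates, so it is zero.

If $p$ is odd, the quadratic form $\frac12z^TMz$ vanishes on a subspace of codimension at most $r/2+1$. It is thus a sum of that many products of linear forms. Equivalently, $M$ is a sum of at most $r/2+1$ matrices $vw^T+wv^T$, and \eqref{e:product} applies.

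If $p=2$, let $v_0$ be the diagonal of $M$. Then $M+v_0v_0^T$ is alternating, so it is a sum of at most $r/2$ matrices $vw^T+wv^T$. The remaining matrix $v_0v_0^T$ contributes one carry.
\end{proof}

\subsection{Writing $f$ in terms of $O(b)$ quadratics}

Bias rules out a carry of high rank. For $S_4$ this is the theorem of \cite{LMS}. The short proof below uses a nonclassical cubic in the sense of \cite{TZ}.

\begin{lemma}\label{l:carry}
Let $p=2$. If $g$ is cubic and $\bias(q^{[2]}+g)\ge2^{-b}$, then $\rank D^2q=O(b)$.
\end{lemma}

\begin{proof}
Define $\psi=\sum_k\mu_k+2g:\F_2^n\to\Z/4\Z$, reading each monomial as the integer $0$ or $1$. For every integer $j\ge0$ we have $(-1)^{\binom j2}=\mathrm{Re}((1-i)i^j)$. Hence $|\E\,i^\psi|\ge2^{-b-1/2}$.

On $\F_2^n$ the operators satisfy $\Delta_h\Delta_h=-2\Delta_h$ and $\Delta_{h+h'}=\Delta_h+\Delta_{h'}+\Delta_h\Delta_{h'}$. So every fourth derivative of an integer valued function of two coordinates is divisible by $4$. Thus all fourth derivatives of $\psi$ vanish. Its third derivative is then constant in $x$ and additive in each direction. It therefore equals $2S$ for a trilinear form $S$ over $\F_2$.

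By Cauchy--Schwarz, $\bias(S)\ge|\E\,i^\psi|^8$, so $S$ vanishes on a subspace of codimension $O(b)$. Finally, $2S(h,h,h')=-2\Delta_h\Delta_{h'}\psi$ and $\psi\equiv q\pmod2$. Hence $S(h,h,h')=D^2q(h,h')$, and $D^2q$ vanishes on the same subspace.
\end{proof}

\begin{lemma}\label{l:few}
Let $f$ be a quartic with $\bias(f)\ge p^{-b}$. There is an affine subspace $A$ of codimension $O(b)$ such that
\begin{equation}\label{e:rep}
\bias(f|_A)\ge p^{-b}\quad\text{and}\quad f|_A=F(q_1,\dots,q_\rho),
\end{equation}
where $F$ and the $q_i$ are quadratic and $\rho=O(b)$.
\end{lemma}

\begin{proof}
Pass to a good coset of the subspace in Lemma~\ref{l:core}, and choose coordinates on it. By Lemma~\ref{l:integrate}, $f=h+\eps q_0^{[2]}+g$ there, where $g$ is cubic and $h$ is a sum of $O(b)$ products of two quadratics.

Suppose $p=2$. Lemma~\ref{l:basic}(2), applied to the factors in $h$, shows that $q_0^{[2]}$ plus some cubic has bias $2^{-O(b)}$. By Lemma~\ref{l:carry}, $\ker D^2q_0$ has codimension $O(b)$. On its cosets $q_0^{[2]}$ is cubic, by Lemma~\ref{l:integrate}. Pass to a good coset and absorb the carry into $g$.

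For every $p$ we now have $f=h+g$. By Lemma~\ref{l:basic}(2), $g$ plus some quadratic has bias $p^{-O(b)}$. Hence $D^3g$ vanishes on a subspace of codimension $O(b)$. On a coset that is good for $f$, the function $g$ is one more quadratic.
\end{proof}

\subsection{Reducing the number of quadratics}

\begin{proof}[Proof of Theorem~\ref{t:bias}]
Let $C=C(1/4)$. Among all representations \eqref{e:rep}, choose one that minimizes $\codim A+(C+1)\rho$. By Lemma~\ref{l:few} the minimum is $O(b)$. Let $V$ be the direction of $A$, and put $B_i=D^2q_i$ on $V$.

We claim that the $B_i$ are independent and span a $C$-stable space. Let $W\subseteq V$, and let $j$ be the dimension of $\{\lambda\in\F^\rho:\sum\lambda_iB_i|_W=0\}$. After a change of basis, $q_1,\dots,q_j$ are linear on each coset of $W$. Partition $A$ into these cosets, and each coset according to the values of $q_1,\dots,q_j$. A good part is an affine subspace of codimension at most $\codim_VW+j$ in $A$, and on it only $\rho-j$ quadratics are needed. Minimality gives $Cj\le\codim_VW$. This proves the claim, with the case $W=V$ giving independence.

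Splitting off the kernel of $D^2F$ by a change of basis, we can write
\[
f|_A=F_0(q_1,\dots,q_r)+q_0,
\]
where $q_0$ is quadratic, $r\le\rho$, and $D^2F_0$ has rank $r$. The span $U$ of $B_1,\dots,B_r$ is $C$-stable of dimension $r$. By moving a linear term between $F_0$ and $q_0$, we may assume that $B_0=D^2q_0$ has the least rank in $B_0+U$.

By \eqref{e:gauss}, every Fourier coefficient of $\omega^{F_0}$ has modulus at most $p^{-r/2}$. Expanding, and using \eqref{e:gauss} again, we find
\[
p^{-b}\le p^{-r/2}\sum_{B\in U}p^{-\rank(B_0+B)/2}.
\]
The choice of $B_0$ now has two consequences. First, $\rank B_0\le2b+r=O(b)$. Second, $\rank B\le2\rank(B_0+B)$ for all $B\in U$, so the sum is at most $Z_{1/4}(U)$. Thus $2\log Z_{1/4}(U)\ge r-2b$.

The Main Lemma gives $W$ of codimension $O(b)$ with $\dim(U|_W)\le\lceil2b\rceil$. Intersect it with $\ker B_0$. On a coset of the intersection, after a change of basis, $q_0$ and all but $k\le\lceil2b\rceil$ of $q_1,\dots,q_r$ are linear. Fixing their values gives an affine subspace $A'$ of codimension $O(b)$ on which $f=G(Q)$. Here $G$ is a quadratic polynomial and $Q$ is a $k$-tuple of quadratics, which we extend to $\F^n$. This is the first assertion.

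Pick $a\in A'$. The polynomial $G(Q(a)+z)-f(a)$ is a linear form plus a quadratic form in $z\in\F^k$. Both vanish on a subspace of dimension at least $(k-1)/2-1$. The codimension $t$ of this subspace is at most $(k+3)/2$, so $t\le\lceil b\rceil+1$. By Lemma~\ref{l:basic}(3), the polynomial equals $\sum_{i\le t}L_i(z)L_i'(z)$ with $L_i,L_i'$ linear and $L_i(0)=0$.

Substitute $z=Q(x)-Q(a)$. This gives quadratics, again called $q_i,q_i'$, with $q_i(a)=0$ and $f=f(a)+\sum_{i\le t}q_iq_i'$ on $A'$. By Lemma~\ref{l:basic}(3), the difference of the two sides is a sum of $O(b)$ slices whose linear factors vanish at $a$.
\end{proof}

\section{Quartics with high $U^4$ norm}\label{s:gowers}

Here we apply the Main Lemma directly to the core.

\begin{proof}[Proof of Theorem~\ref{t:gowers}]
Let $C=C(1/6)$. Consider the pairs $(V,P)$ in which $V\subseteq\F^n$ is a subspace, $P$ is a core on $V$, and $D^4f|_V=P^\triangle$. Choose one that minimizes $\codim V+C\rank P$. The minimum is $O(b)$ by Lemma~\ref{l:core}.

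Write $P=\sum_{i,j\le r}M_{ij}B_i\otimes B_j$ with $M$ invertible and the $B_i$ independent, and let $U$ be their span. The restriction $P|_W$ is a core of rank at most $\dim(U|_W)$. So minimality makes $U$ a $C$-stable space.

The Fourier coefficients of $(\xi,\zeta)\mapsto\omega^{\xi^TM\zeta}$ have modulus $p^{-r}$. Expanding each of the three terms of $P^\triangle$ gives
\[
p^{-16b}\le\bias(P^\triangle)\le p^{-3r}\sum_{(B_{ij})\in U^6}\bias\Big(\sum_{1\le i<j\le4}B_{ij}(h_i,h_j)\Big).
\]
Fix the two arguments other than $h_i,h_j$ and apply \eqref{e:gauss}. This bounds the inner bias by $p^{-\rank B_{ij}}$, for each of the six pairs. Taking the geometric mean of the six bounds, we see that the sum is at most $Z_{1/6}(U)^6$. Therefore
\[
2\log Z_{1/6}(U)\ge r-\tfrac{16}3b .
\]
By the Main Lemma, $P$ has rank at most $\lceil16b/3\rceil$ on a subspace $W$ of codimension $O(b)$. Extend the polar forms of this core to $\F^n$ and apply Lemma~\ref{l:integrate}. We obtain $t+\eps\le\frac83b+2$ terms whose sum differs from $f$ by a cubic on $W$. Lemma~\ref{l:basic}(3) completes the proof.
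\end{proof}

\section{Tightness}\label{s:tight}

The following observation makes a sum of products biased without changing its top derivative.

\begin{lemma}\label{l:shift}
For any functions $g_1,h_1,\dots,g_s,h_s:\F^n\to\F$ there are constants $\alpha_i,\beta_i$ such that $\sum_i(g_i-\alpha_i)(h_i+\beta_i)$ has bias at least $p^{-s}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the most frequent value of $g=(g_1,\dots,g_s)$. Then
\[
\E_\beta\E_x\,\omega^{\sum_i(g_i-\alpha_i)(h_i+\beta_i)}=\Pr[g=\alpha]\ge p^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tight}]
Each example is a sum of $s$ products, shifted as in Lemma~\ref{l:shift}. All factors use disjoint sets of variables, and $N$ is large in terms of $s$ and $R$.

(1) Take $f=\sum_{i\le s}x_iq_i$, where each $q_i$ is a copy of $\sum_{k\le N}y_kz_k$. Suppose that a representation with $c_1<s$ exists. Let $W$ be the common kernel of the linear parts of its $\ell_i$, and pick $v\in W$ with some $x_i(v)\ne0$. On $W$, the form $D^3f(v,\cdot,\cdot)$ has rank at most $c_2$. But it differs from $\sum_ix_i(v)D^2q_i$ by a form of rank at most $2s$. Hence $c_2\ge2N-4s>R$.

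(2) Take $f=\sum_{i\le s}q_iq_i'$, with $2s$ copies of the same quadratic. By \eqref{e:product}, $D^4f=P^\triangle$ for a core $P$ of rank $2s$. So $\prank(D^4f)\le6s$, and $\|f\|_{U^4}\ge p^{-3s/8}$.

A representation with $t<s$ gives $P^\triangle=\tilde P^\triangle$ on a subspace of codimension at most $u$, where $\rank\tilde P\le2t+1<2s$. By Lemma~\ref{l:unique}, $P=\tilde P$ on a subspace of codimension $u+O(s)$. If $u\le R$, the $2s$ polar forms remain independent there. So $P$ still has rank $2s$, a contradiction.

(3) Take $f=\sum_{i\le s}x_ig_i$, where each $g_i$ is a copy of $\sum_{k\le N}y_kz_kw_k$. Given a representation with $u<s$, choose $W$ and $v$ as in (1). On $W$, the form $D^4f(v,\cdot,\cdot,\cdot)$ has partition rank at most $6t+3$. By the product rule, $\sum_ix_i(v)D^3g_i$ then has partition rank at most $6t+3+3u+3s$ on the whole space.

Restricting its three arguments to suitable blocks of variables gives a nonzero multiple of the trilinear form $\sum_{k\le N}y_kz_kw_k$. That form has bias $(2/p-1/p^2)^N$, so its partition rank is $\Omega(N)$. Hence $t>R$.
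\end{proof}

\section{Subspaces on which the degree drops}\label{s:sub}

We use the greedy construction of Cohen and Tal \cite{CT} in the following two forms.

\begin{lemma}\label{l:greedy}
Let $\dim V=n$, $r\ge1$ and $m\ge2$.
\begin{enumerate}
\item Any $r$ quadratic forms on $V$ vanish on a common subspace of dimension at least $(n-2r)/(r+1)$.
\item Any $r$ multilinear forms on $V$, of orders between $1$ and $m$, vanish on a common subspace of dimension at least $(n/(2m^2r))^{1/(m-1)}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a maximal such subspace, with basis $e_1,\dots,e_k$.

In (1), the vectors orthogonal to $S$ under all $r$ polar forms make up a space of dimension at least $n-rk$ that contains $S$. By maximality, a complement of $S$ in this space contains no common nonzero root. Chevalley's theorem gives $n-(r+1)k\le2r$.

In (2), a vector $v$ extends $S$ if the forms vanish on all tuples from $\{e_1,\dots,e_k,v\}$ that contain $v$. These are at most $rm(k+1)^{m-1}$ homogeneous equations in $v$, of degrees between $1$ and $m$. Chevalley's theorem on a complement of $S$ gives $n-k\le rm^2(k+1)^{m-1}$, and the bound follows.
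\end{proof}

The examples below come from union bounds, in the manner of Ol'shanskii \cite{Ols} and \cite{CT}. A product of two random cubics is used for the same purpose in \cite{Hat}.

\subsection{Degree four}

\begin{proof}[Proof of Theorem~\ref{t:sub4}]
For (1), let $a$ be the common zero in Theorem~\ref{t:bias}. Each $q_i(a+x)$ is a quadratic form plus a linear form in $x$. Restrict to the common kernel of these linear forms and of the $\ell_j(a+x)$, which has codimension $O(b)$. Then apply Lemma~\ref{l:greedy}(1) with $r=\lceil b\rceil+1$ to get a subspace $S$. On $a+S$ we have $f=c$.

For (2), restrict to the kernel of the linear parts of the $\ell_j$ in \eqref{e:form}. Apply Lemma~\ref{l:greedy}(1), with $r=\lfloor\frac83b+2\rfloor$, to the quadratic parts of $q_1,\dots,q_t$, and to $q_0$ if $p=2$. By \eqref{e:product} and Lemma~\ref{l:integrate}, $D^4f$ vanishes on the resulting subspace.

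For the converse take $f=\sum_{i\le s}q_iq_i'$, with independent uniform polar forms $B_i,B_i'$, shifted as in Lemma~\ref{l:shift}. As in Section~\ref{s:tight}, it has the stated bias and norm. Suppose that $D^4f$ vanishes on $S$. By Lemma~\ref{l:unique}, $\sum_i(B_i\otimes B_i'+B_i'\otimes B_i)$ vanishes on a subspace $S'$ of codimension $O(s)$ in $S$. So the vectors
\[
(B_i(x,y),B_i'(x,y))_{i\le s}\in\F^{2s},\qquad x,y\in S',
\]
span a self-orthogonal space for a nondegenerate bilinear form. They therefore lie in an $s$-dimensional subspace $E$.

Fix $E$ and a $k$-dimensional $S'$. The pairs of distinct basis vectors of $S'$ give independent uniform vectors, so this event has probability at most $p^{-sk(k-1)/2}$. There are at most $p^{nk+2s^2}$ choices of $(S',E)$. For $k=\lceil2n/s\rceil+2s+1$ the union bound is below $1$. Hence some $f$ has $\dim S\le2n/s+O(s)$ for all such $S$.
\end{proof}

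\subsection{Higher degrees}

Implied constants may now depend on $d$.

\begin{proof}[Proof of Theorem~\ref{t:subd}]
For (1), Theorem~\ref{t:CY} writes $D^df$ as a sum of $O(b)$ products, each with a factor of order at most $m$. Lemma~\ref{l:greedy}(2), applied to these factors, gives the first term of $K$. Applied to $D^df$ itself, it gives the second. We take the larger subspace.

For (2), note that every homogeneous polynomial is the diagonal of a multilinear form, not necessarily symmetric. Expanding about a common zero, Lemma~\ref{l:greedy}(2) thus shows the following. A nonempty set defined by $r$ equations of degree at most $j$, where $2\le j\le d$, contains an affine subspace of dimension $\Omega((n/r)^{1/(j-1)})-1$. A level set of $f$ gives the second term of $K$. For $d=4$, Theorem~\ref{t:sub4} gives the first. So it suffices to show, for $p>d$, that $f$ is constant on a nonempty set defined by $O(b)$ equations of degree at most $m$.

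For $j=d,d-1,\dots,m$ we construct a set $X_j$ defined by $O(b)$ such equations, and a polynomial $f_j$ of degree at most $j$, with
\[
f=f_j\text{ on }X_j,\qquad|\E\,1_{X_j}\omega^f|\ge p^{-O(b)}.
\]
Start with $X_d=\F^n$ and $f_d=f$. Let $j>m$. By Lemma~\ref{l:basic}(2), $f_j$ plus some polynomial of degree at most $m$ has bias $p^{-O(b)}$. This polynomial does not affect $D^jf_j$, so $\prank(D^jf_j)=O(b)$. Since $p>j$, we can write $f_j=\sum_{i\le O(b)}g_ih_i+f'$ with $\deg g_i\le m$ and $\deg h_i,\deg f'<j$.

Split $X_j$ according to the values of the $g_i$, and let $X_{j-1}$ be the part that contributes most to the expectation. Replacing the $g_i$ by their values there defines $f_{j-1}$. At the end $X_m$ is nonempty, and we intersect it with a level set of $f_m$ that meets it.

For the converse take $f=\sum_{i\le b}g_ih_i$, where $g_i$ and $h_i$ are independent uniform homogeneous formal polynomials of degrees $m$ and $d-m$. Shift it as in Lemma~\ref{l:shift}. Fix a subspace $S$ of dimension $k\ge d$, with coordinates $x_1,\dots,x_k$. We work in the graded algebra $\mathcal A=\F[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$. The images of $g_i$ and $h_i$ are uniform in $\mathcal A_m$ and $\mathcal A_{d-m}$. If $D^df$ vanishes on $S$, then $\sum g_ih_i=0$ in $\mathcal A$.

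Let $G\subseteq\mathcal A_m$ be the span of the $g_i$. Put $N=\binom km$ and $e=\lceil\min(b,N)/2\rceil$. There are at most $4p^{(e-1)(b-e+1)}$ subspaces of $\F^b$ of dimension $e-1$. Each contains all the columns of a uniform $b\times N$ matrix with probability $p^{-(b-e+1)N}$. Hence
\[
\Pr[\dim G<e]\le4p^{-(b-e+1)(N-e+1)}\le4p^{-bN/4}.
\]
Suppose that $\dim G\ge e$. Then $G$ has at least $e$ distinct leading monomials in the lexicographic order. Every squarefree multiple of degree $d$ of one of them is a leading monomial of $G\mathcal A_{d-m}$. Double counting gives
\[
\dim G\mathcal A_{d-m}\ge e\binom{k-m}{d-m}\Big/\binom dm=\Omega(\min(bk^m,k^d)),
\]
where we used $d-m\ge m$. Given the $g_i$, the sum $\sum g_ih_i$ is uniform in $G\mathcal A_{d-m}$. So $D^df$ vanishes on $S$ with probability at most $5p^{-\Omega(\min(bk^m,k^d))}$. There are at most $p^{nk}$ choices of $S$. For $k=\lceil CK\rceil$, with $C$ large, the union bound is below $1$.
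\end{proof}

\section{Conclusions}

Up to $O(b)$ slices, a quartic of bias $p^{-b}$ needs no more products than a quadratic of the same bias, apart from an additive constant. Several questions are not settled here. We do not know whether $c_2=O(b)$ is possible in Theorem~\ref{t:cubic} while keeping $c_1\le\lceil b\rceil$. We have not determined the best constant for the total $t+u$ in Theorem~\ref{t:bias}, nor closed the factor of two in Theorem~\ref{t:sub4}. Part (2) of Theorem~\ref{t:subd} is not proved for $d\ge5$ and $p\le d$.

It is also natural to ask whether Dickson's constant survives in every degree $d$. That is, do $b+O(1)$ products with a factor of degree $\lfloor d/2\rfloor$ always suffice, together with $O_d(b)$ products having a factor of smaller degree? A version of the Main Lemma for forms of higher order would be a first step.

\end{document}
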